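\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cnj}{Conjecture}
\newtheorem{qst}{Question}
\newtheorem{defn}{Definition}
\newcommand{\ind}{\operatorname{ind}}
\title{Graph Homomorphism Counts with Arbitrarily Large Maximizers, or None}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Galvin conjectured that for every graph $H$ (possibly with loops), the quantity
\[\hom(G,H)^{1/v(G)}\]
is maximized over $d$-regular graphs $G$ by $K_{d,d}$ or $K_{d+1}$. Sernau disproved this and suggested two repairs: that it holds for fixed $H$ and large $d$, and that for fixed $d$ some finite list of graphs always contains a maximizer.

We show that both are false. A single $H$ violates Galvin's bound for every $d\ge3$, and for every $d\ge4$ there are infinitely many connected $d$-regular graphs that are the unique maximizer for some $H$.

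For every $d\ge5$ we also construct an $H$ for which no maximizer exists. This answers a question of Zhao.
\end{abstract}

\section{Introduction}
A homomorphism from $G$ to $H$ is a map $V(G)\to V(H)$ that sends edges to edges, and $\hom(G,H)$ denotes the number of such maps. The target $H$ may have loops, while $G$ is simple and loop-free. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges. Since $\hom(G,H)$ is multiplicative over the components of $G$, graphs of different sizes are compared as follows.

\begin{qst}\label{mainQ}
Fix $H$ and $d$. Which $d$-regular graphs $G$ maximize $\hom(G,H)^{1/v(G)}$?
\end{qst}

Galvin and Tetali \cite{GT} showed that $K_{d,d}$ is optimal among bipartite graphs. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} extended this to triangle-free graphs, and showed that $K_{d+1}$ is optimal among all graphs when the adjacency matrix of $H$ is positive semidefinite. Galvin \cite{Galvin} had proposed that these two graphs always suffice.

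\begin{cnj}\label{galvin}
For every $H$ and every $d$-regular $G$,
\[\hom(G,H)^{1/v(G)}\le\max\left\{\hom(K_{d,d},H)^{\frac1{2d}},\ \hom(K_{d+1},H)^{\frac1{d+1}}\right\}.\]
\end{cnj}

Sernau \cite{Sernau}, and independently Devlin, found counterexamples for $d\ge4$. In these examples $H$ depends on $d$ and $G$ has fewer than $2d$ vertices. Sernau therefore suggested two weaker statements, which appear as Conjectures 2.10 and 2.9 in Zhao's survey \cite{Zhao}.

\begin{cnj}\label{large}
For each $H$, Conjecture \ref{galvin} holds for all sufficiently large $d$.
\end{cnj}

\begin{cnj}\label{finite}
For each $d\ge3$ there is a finite set of $d$-regular graphs that contains a maximizer for every $H$.
\end{cnj}

The finiteness problem is raised again in \cite{SSSZ}. The survey also records the speculation that $2d$ vertices are always enough, and asks something more basic \cite[Question 2.11]{Zhao}.

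\begin{qst}\label{attain}
For fixed $d\ge3$ and $H$, is the supremum of $\hom(G,H)^{1/v(G)}$ over $d$-regular graphs always attained?
\end{qst}

Our first aim is to disprove Conjecture \ref{large}. Let $K_a^\circ$ denote the complete graph on $a$ vertices with a loop at every vertex.

\begin{thm}\label{oneH}
There is a single graph $H$ for which Conjecture \ref{galvin} fails for every $d\ge3$. The eight-vertex graph $K_5^\circ\cup K_3$ is a counterexample for every even $d\ge4$ and every $d\ge36$.
\end{thm}

The range $d\ge3$ is best possible. The case $d=1$ is trivial, and for $d=2$ the eigenvalues $\lambda_i$ of $H$ give $\hom(C_k,H)=\sum\lambda_i^k\le(\sum\lambda_i^4)^{k/4}$ whenever $k\ge4$.

Our second and main aim is to show that no bound on the size of a maximizer is possible.

\begin{thm}\label{many}
Let $d\ge4$. There are infinitely many connected $d$-regular graphs $T$ with the following property. For some connected graph $H$, the maximizers of $\hom(G,H)^{1/v(G)}$ over $d$-regular $G$ are exactly the disjoint unions of copies of $T$.
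\end{thm}

\begin{thm}\label{none}
Let $d\ge5$. There is a connected graph $H$ such that the supremum of $\hom(G,H)^{1/v(G)}$ over $d$-regular $G$ is not attained.
\end{thm}

Thus Conjecture \ref{finite} fails in every degree $d\ge4$, and Question \ref{attain} has a negative answer in every degree $d\ge5$. All of these targets are finite and unweighted. We do not settle whether a finite list exists for $d=3$, or whether the supremum is always attained for $d=3,4$.

The method is to design $H$ so that $\log\hom(G,H)$ is essentially an affine function of the number of copies of a chosen subgraph in $G$. Two of its starting points, rewarding triangles by a small perturbation and removing weights from a target, have precedents in \cite{SSSZ}. Theorem \ref{none} uses the binary tiling of the hyperbolic plane \cite{Bor}. Cs\'oka \cite{Csoka} earlier encoded tilings by local conditions on bounded-degree graphs, and Mi\k{e}kisz \cite{Mie} used bounds on the fluctuations of pattern frequencies to show that aperiodic ground states survive perturbation.

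Section \ref{found} collects three estimates, and Section \ref{counter} proves Theorem \ref{oneH}. In Section \ref{ops} we develop two operations on targets and use them to prove Theorem \ref{many}. Section \ref{missing} proves Theorem \ref{none}.

\section{Foundational Results}\label{found}
From now on every source graph has maximum degree at most $d$. A \emph{weighted graph} $W$ has positive rational vertex weights $\alpha(x)$ and symmetric nonnegative rational edge weights $W(x,y)$. We put
\[\hom(F,W)=\sum_{\phi:V(F)\to V(W)}\ \prod_{v\in V(F)}\alpha(\phi(v))\prod_{uv\in E(F)}W(\phi(u),\phi(v)).\]
The tensor product $W\times W'$ has vertex set $V(W)\times V(W')$, with weights multiplied, and $\hom(F,W\times W')=\hom(F,W)\hom(F,W')$.

First we need the cluster expansion. Let $D$ be a finite graph of maximum degree at most $d^2$. A \emph{polymer} is a nonempty connected set $\gamma$ of vertices of $D$. Given \emph{activities} $z(\gamma)\ge0$, let
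\[\Xi=\sum_{S\subseteq V(D)}\ \prod_{\gamma\text{ a component of }D[S]}z(\gamma).\]
Write $\gamma\nsim\gamma'$ if $\gamma\cup\gamma'$ is connected. A \emph{cluster} is a nonempty set of polymers whose union, called its \emph{support}, is connected.

\begin{lem}\label{KP}
There is a constant $\Lambda=\Lambda(d)$ with the following property. Suppose that $0<\delta\le1/\Lambda$, and that each polymer has an integer \emph{order} $m(\gamma)\ge|\gamma|$ with $z(\gamma)\le\delta^{m(\gamma)}$. Then $\log\Xi=\sum_{\mathcal C}\Phi(\mathcal C)$, summed over clusters. Here $\Phi(\{\gamma\})=\log(1+z(\gamma))$, and $\Phi(\mathcal C)$ depends only on the activities and the relation $\nsim$ within $\mathcal C$.

Define the order of a cluster to be the sum of the orders of its members. For every vertex $v$ and every $j$, the clusters of order at least $j$ whose support contains $v$ satisfy $\sum|\Phi(\mathcal C)|\le(\Lambda\delta)^j$.
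\end{lem}
\begin{proof}
The theorem of Koteck\'y and Preiss \cite{KP} says the following. If $a,b\ge0$ are functions on polymers with $\sum_{\gamma'\nsim\gamma}z(\gamma')e^{a(\gamma')+b(\gamma')}\le a(\gamma)$ for every $\gamma$, then $\log\Xi$ has an expansion of the stated form, and
\[\sum_{\mathcal C\nsim\gamma}|\Phi(\mathcal C)|\exp\Big(\sum_{\gamma'\in\mathcal C}b(\gamma')\Big)\le a(\gamma).\]
The sum runs over clusters with a member $\gamma'\nsim\gamma$.

Take $a(\gamma)=|\gamma|$ and $b(\gamma)=-m(\gamma)\log(\Lambda\delta)$. At most $(ed^2)^i$ polymers of size $i$ contain a given vertex, so the hypothesis holds once $(d^2+1)\sum_{i\ge1}(e^2d^2/\Lambda)^i\le1$. Now take $\gamma=\{v\}$.
\end{proof}

A polymer of activity zero can be given as large an order as we like, so such polymers will be ignored.

Second, a weakly coupled Ising model counts triangles. Let $I_\varepsilon$ have vertices $\pm1$, each of weight $1/2$, and edge weights $I_\varepsilon(x,y)=1+\varepsilon xy$.

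\begin{lem}\label{ising}
If $F$ has $t$ triangles, then $\log\hom(F,I_\varepsilon)=\varepsilon^3t+O(\varepsilon^4v(F))$ as $\varepsilon\to0^+$, with a constant depending only on $d$.
\end{lem}
\begin{proof}
Expanding the product over edges gives $\hom(F,I_\varepsilon)=\sum_E\varepsilon^{|E|}$, summed over edge sets with all degrees even. This is $\Xi$ for $D=F$, where $z(\gamma)$ collects the sets $E$ that touch exactly the vertices of $\gamma$. We have $z(\gamma)\le(2^d\varepsilon)^{|\gamma|}$. The only polymers of size at most three with nonzero activity are the triangles, which have activity $\varepsilon^3$. Apply Lemma \ref{KP} with $m(\gamma)=|\gamma|$ and $j=4$.
\end{proof}

Third, we need to remove weights in a way that can be controlled for all $F$ at once. Let $P$ be a weighted graph with edge weights in $[0,1]$, and let $\ell$ be a common denominator of all its weights. For a positive integer $M$, define an unweighted graph $P_M$ as follows. Its vertices are the tuples $(x,j,i,g)$ with
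\[x\in V(P),\qquad 1\le j\le\ell\alpha(x),\qquad i\in[M],\qquad g:[M]\to\mathbb Z_\ell.\]
Join $(x,j,i,g)$ to $(x',j',i',g')$ when $g(i')+g'(i)$ is one of the residues $1,\dots,\ell P(x,x')$.

Given $\phi:V(F)\to V(P)$, choose $i_v$ and $g_v$ uniformly and independently for all $v\in V(F)$. Let $\theta(F,\phi)$ be the probability that the adjacency condition holds on every edge of $F$. Then
\begin{equation}\label{blowup}
\hom(F,P_M)=(M\ell^{M+1})^{v(F)}\sum_\phi\theta(F,\phi)\prod_v\alpha(\phi(v)).
\end{equation}

\begin{lem}\label{unweight}
Put $c=d^2\ell^{d^2}$ and $w=\prod_{uv\in E(F)}P(\phi(u),\phi(v))$. For $M>c$,
\[(1-c/M)^{v(F)}w\le\theta(F,\phi)\le(1+c/M)^{v(F)}w.\]
\end{lem}
\begin{proof}
If $w=0$ then $\theta=0$, so assume that every factor of $w$ is at least $1/\ell$. Expose the indices $i_v$ one at a time. Call $v$ a \emph{repeat} if an earlier vertex within distance two has the same index. This has conditional probability at most $d^2/M$.

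Call an edge $uv$ \emph{clean} if neither end is adjacent to a repeat. In that case the variable $g_u(i_v)$ occurs in the condition for no other edge. So, given the indices, the conditions on clean edges hold independently with the probabilities $P(\phi(u),\phi(v))$. If there are $k$ repeats, at most $d^2k$ edges are not clean. The conditional probability of success is therefore at most $\ell^{d^2k}w$, and it equals $w$ when $k=0$. Taking expectations gives both bounds.
\end{proof}

\section{Counterexamples to Conjecture \ref{large}}\label{counter}
Sernau favored small graphs by taking many copies of a target. We get a stronger effect by adding one looped clique to it.

\begin{proof}[Proof of Theorem \ref{oneH}]
Let $d\ge3$, let $H_0$ be loop-free and $K_4$-free, and put $H=K_a^\circ\cup H_0$. For a connected graph $G$ on $n$ vertices,
\[\hom(G,H)^{1/n}=a\left(1+a^{-n}\hom(G,H_0)\right)^{1/n}.\]
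For $G=K_{d+1}$ this equals $a$. Hence a connected $d$-regular $G$ with $n\le2d$ violates Conjecture \ref{galvin} as soon as
\begin{equation}\label{criterion}
a^{2d-n}\hom(G,H_0)>\hom(K_{d,d},H_0).
\end{equation}

We use the following connected $d$-regular graphs $G_d$. For even $d$, take $K_{d/2,d/2,d/2}$. Let $G_3$ be the triangular prism, and let $G_5$ be the join of $C_5$ with three independent vertices. Now let $d=2t-1\ge7$. If $t$ is even, delete a perfect matching from $K_{t,t,t}$. If $t$ is odd, delete from $K_{t,t,t+1}$ the edges of $(t+1)/2$ disjoint paths that cover all vertices and whose ends are the vertices of the largest part. All of these graphs except $G_5$ are $3$-colorable, and $G_5$ is $K_4$-free.

Take $H_0=K_3$ and $a=5$. Since $\hom(K_{d,d},K_3)=6(2^d-1)$, inequality \eqref{criterion} holds for a $3$-colorable $G$ whenever $5^{2d-n}\ge2^d$. For even $d$ we have $n=3d/2$, which is enough. For odd $d$ we have $n\le(3d+5)/2$, which is enough when $d\ge37$.

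To cover every degree, we first treat $d=3$. Fix a small $\varepsilon$, and let $P$ be the tensor product of $K_3$ with $N$ copies of $I_\varepsilon$. The prism has two triangles and $K_{3,3}$ has none, so Lemma \ref{ising} gives $\hom(G_3,P)>\hom(K_{3,3},P)$ for large $N$. Both graphs have nine edges, so we may scale the edge weights of $P$ into $[0,1]$. By \eqref{blowup} and Lemma \ref{unweight}, the strict inequality persists for $H_1=P_M$ when $M$ is large. Note that $H_1$ is $3$-colorable and contains a triangle.

Let $H_0$ consist of $G_5$ and so many copies of $H_1$ that $\hom(G_3,H_0)>\hom(K_{3,3},H_0)$. This is \eqref{criterion} for $d=3$. Put $a=v(H_0)^{10}$. For $d\ge4$, the graph $G_d$ maps to $H_0$ and has $n\le9d/5$ vertices. So the left side of \eqref{criterion} is at least $v(H_0)^{2d}$, which exceeds the right side.
\end{proof}

The same construction of $H_1$ shows that $2d$ vertices are not enough even for $d=3$. Two copies of $K_4$ minus an edge, joined by two edges, form a $3$-colorable cubic graph with eight vertices and four triangles. It has more triangles per vertex than the prism. For suitable $\varepsilon$, $N$ and $M$ it therefore beats the prism, $K_{3,3}$ and $K_4$, which are all the cubic graphs on at most six vertices.

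\section{Graph Operations}\label{ops}
Lemma \ref{ising} gives a target that rewards triangles. We now build targets that reward much larger subgraphs, using two operations. The tensor product adds rewards together. The cone turns a graph that is merely more likely than its competitors into one whose copies are counted.

\subsection{The Tensor Product over a Template}
Fix a finite loop-free graph $T$. A \emph{$T$-graph} is a graph $F$ together with a homomorphism to $T$, and the image of a vertex is its \emph{type}. We regard $T$ itself as a $T$-graph through the identity. Write $n_a$, $e_{ab}$ and $t_{abc}$ for the numbers of vertices, edges and triangles of $F$ with the indicated types.

A weighted graph $W$ is \emph{over $T$} if its vertices have types in $V(T)$ and its nonzero edge weights occur only between adjacent types. Let $\hom_T(F,W)$ be the part of $\hom(F,W)$ coming from type-preserving maps. The tensor product \emph{over $T$} of $W$ and $W'$ is the part of $W\times W'$ formed by pairs of equal type. It multiplies $\hom_T$.

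\begin{defn}
A function $f$ on $T$-graphs is \emph{realizable} if $f(F)=O(v(F))$ and, for every $\eta>0$, there are $N>0$ and a weighted graph $W$ over $T$ such that
\begin{equation}\label{realize}
|\log\hom_T(F,W)-Nf(F)|\le\eta Nv(F)\qquad\text{for all $T$-graphs }F.
\end{equation}
\end{defn}

\begin{lem}\label{closure}
\begin{enumerate}
\item If $f$ is realizable, then for each $\eta$ every sufficiently large $N$ can be used in \eqref{realize}.
\item Nonnegative linear combinations of realizable functions are realizable.
\item If $T_0$ is an induced subgraph of $T$, a function realizable over $T_0$ is realizable over $T$ when applied to the part of $F$ with types in $T_0$.
\item The functions $\pm n_a$, $\pm e_{ab}$ and $+t_{abc}$ are realizable.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, take $(W,N_0)$ for $\eta/2$ and use the $\lfloor N/N_0\rfloor$-th tensor power of $W$ over $T$. For the second, take tensor products over $T$. For the third, add one vertex of each new type, and give weight $1$ to the new vertices and to all new edges between adjacent types. Vertex and edge counts are realized by giving one vertex or edge of $T$ the weight $2^{\pm1}$. For $t_{abc}$, use the third part with $T_0$ the triangle $abc$, and apply Lemma \ref{ising} to $T_0\times I_\varepsilon$ with $N=\varepsilon^3$.
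\end{proof}

\subsection{The Cone}
\begin{defn}
Let $T$ be connected, with maximum degree at most $d$. A \emph{cost} for $T$ is an integer-valued function $m$ on $T$-graphs such that $-m$ is realizable and every connected $T$-graph $F$ satisfies
\begin{itemize}
\item $m(F)\ge v(F)$;
\item $m(F)>m(T)$ if $v(F)\ge2$ and $F$ is not isomorphic to $T$ as a $T$-graph;
\item $m(F)>m(T)/2$ if $v(F)=1$.
\end{itemize}
The cost is \emph{strict} if single vertices also satisfy $m(F)>m(T)$.
\end{defn}

A \emph{typed copy} of $T$ in a $T$-graph is an induced subgraph that the type map sends isomorphically onto $T$.

\begin{lem}\label{cone}
If $T$ has a cost, then the number of typed copies of $T$ is realizable.
\end{lem}
\begin{proof}
Put $m_0=m(T)$ and $\eta=1/(2m_0+2)$. For large $N$, let $W$ realize $-m$ as in \eqref{realize}, and put $\delta=e^{-(1-\eta)N}$. For connected $F$ we have
\begin{equation}\label{gap}
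\hom_T(F,W)\le\delta^{m(F)},\qquad\text{while}\qquad\delta^{m_0+1}=o(\hom_T(T,W))\quad(N\to\infty).
\end{equation}
The second statement holds because $(1-\eta)(m_0+1)>(1+\eta)m_0$.

Form the cone $W^+$ by adding a \emph{blank} vertex of each type. It has weight $1$ and is joined with weight $1$ to all vertices of adjacent types. Grouping maps by the set $S$ of vertices with non-blank image gives
\[\hom_T(F,W^+)=\sum_S\hom_T(F[S],W).\]
This is $\Xi$ for $D=F$, with activities $z(\gamma)=\hom_T(F[\gamma],W)$ and orders $m(F[\gamma])$.

Every polymer has order greater than $m_0/2$. So a cluster of order at most $m_0$ consists of one polymer, which is a single vertex or a typed copy of $T$. Let $\rho=\hom_T(T,W)$, and let $k$ be the number of typed copies. Lemma \ref{KP} and \eqref{gap} give, uniformly in $F$,
\[\log\hom_T(F,W^+)=\sum_v\log(1+z(\{v\}))+k\log(1+\rho)+o(\rho)v(F).\]
Since $z(\{v\})$ depends only on the type of $v$, the first sum can be cancelled by rescaling vertex weights. What remains is \eqref{realize} for the function $k$, with $\log(1+\rho)$ in place of $N$.
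\end{proof}

With a strict cost we can discard the types and the weights, and control the error more precisely. Let $\ind(T,G)$ be the number of induced subgraphs of $G$ isomorphic to $T$. A function $\varphi(G,v)$ is \emph{$r$-local} if it depends only on the isomorphism type of the ball of radius $r$ rooted at $v$. Write $\|\varphi\|$ for its maximum absolute value.

\begin{thm}\label{expansion}
Let $T_1,\dots,T_l$ have strict costs, and let $c_1,\dots,c_l>0$, $A\ge1$ and $\varepsilon>0$. There are a connected unweighted graph $H$, numbers $\kappa$ and $\rho>0$, and $r$-local functions $\varphi_r$ with $\sum_{r\ge1}A^r\|\varphi_r\|\le\varepsilon$, such that every $d$-regular $G$ satisfies
\begin{equation}\label{main}
\log\hom(G,H)=\kappa v(G)+\rho\Big(\sum_ic_i\ind(T_i,G)+\sum_{r\ge1}\sum_{v\in V(G)}\varphi_r(G,v)\Big).
\end{equation}
\end{thm}
\begin{proof}
First consider one graph $T$ with coefficient $1$. Take $m_0$, $W$ and $\delta$ as in the previous proof, and now put $\rho=\hom(T,W)$.

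Define the order of a connected untyped graph $F$ to be the least value of $m$ over its typings. (If there is no typing then $\hom(F,W)=0$, and we use any large order.) Extend this additively over components. Summing \eqref{gap} over typings shows that $\hom(F,W)\le(v(T)\delta)^{j}$ when $F$ has order $j$. By strictness, $T$ has order $m_0$ and every other nonempty graph has larger order. Also $\rho\to0$ and $\delta^{m_0+1}=o(\rho)$ as $N\to\infty$.

Form a cone $P$ by adding one blank vertex $o$ of weight $1$ to $W$. For a small rational $\lambda>0$, multiply the old vertex weights by $\lambda^{-d}$ and set
\[P(o,o)=1,\qquad P(o,x)=\lambda,\qquad P(x,y)=\lambda^2W(x,y)\qquad(x,y\in V(W)).\]
All edge weights now lie in $[0,1]$, and the powers of $\lambda$ cancel in the weight of any map from a $d$-regular graph. Let $H=P_M$.

Consider a term $\phi$ of \eqref{blowup} for $G$, and let $S$ be the set of vertices with non-blank image. The condition on an edge that avoids $S$ always holds. Let $G^2$ join the vertices at distance at most two in $G$. For each component $\gamma$ of $G^2[S]$, let $G_\gamma$ be the graph formed by the edges of $G$ that meet $\gamma$. These graphs are vertex-disjoint, so $\theta(G,\phi)=\prod_\gamma\theta(G_\gamma,\phi)$. Therefore
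\[\hom(G,H)=e^{\kappa v(G)}\,\Xi\qquad\text{with }D=G^2,\]
where $e^\kappa=M\ell^{M+1}$ and $z(\gamma)$ depends only on the pair $(G_\gamma,\gamma)$.

By Lemma \ref{unweight}, $z(\gamma)$ lies between $(1\pm c/M)^{(d+1)|\gamma|}\hom(G[\gamma],W)$. Give $\gamma$ the order of $G[\gamma]$. Choose $M$, after $N$, so large that $z(\gamma)\le(2v(T)\delta)^j$ for polymers of order $j$, and $|z(\gamma)-\rho|\le\rho^2$ for induced copies of $T$.

Apply Lemma \ref{KP}. The clusters of order $m_0$ are the induced copies of $T$, and each contributes $\rho+O(\rho^2)$. Set aside $\rho$ for each copy. Divide every remaining contribution by $\rho$, and share it equally among the vertices in the support of its cluster. The shares that $v$ receives from clusters of order $j$ define a $2j$-local function $\varphi_{2j}(G,v)$. We have
\[\|\varphi_{2m_0}\|=O(\rho),\qquad\|\varphi_{2j}\|\le(2\Lambda v(T)\delta)^j/\rho\quad(j>m_0).\]
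Taking all other $\varphi_r$ to be zero, we get $\sum A^r\|\varphi_r\|=O(\rho+\delta^{m_0+1}/\rho)$. This is at most $\varepsilon$ for large $N$.

In general, construct $H_i$ and $\rho_i$ for each $T_i$, with error at most $\varepsilon/(2\sum c_i)$. For large $\rho$, let $H$ be the tensor product that contains $\lfloor\rho c_i/\rho_i\rfloor$ factors $H_i$ for each $i$. Rounding changes the coefficient of $\ind(T_i,G)$ in \eqref{main} by $O(1/\rho)$. Since $\ind(T_i,G)$ is the sum over $v$ of a fixed local function, this change can be absorbed in the error.

Finally, the vertices of $P_M$ that come from $o$ form a looped clique in which every vertex has a neighbor. Tensor products preserve the existence of such a clique, so $H$ is connected.
\end{proof}

\subsection{Gadgets and Frames}
It remains to find large graphs with strict costs. Let $d\ge4$, $p=\lceil d/2\rceil$ and $q=\lfloor d/2\rfloor$. The graph $J$ consists of a $d$-clique $X\cup Y$ of \emph{inner} vertices, with $|X|=p$ and $|Y|=q$, and two adjacent \emph{ports} $x$ and $y$. The port $x$ is joined to all of $X$, and $y$ is joined to all of $Y$. Inner vertices have degree $d$, while $x$ and $y$ fall short of $d$ by $q-1$ and $p-1$ respectively. An induced copy of $J$ is called a \emph{gadget}.

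\begin{lem}\label{disjoint}
In a graph of maximum degree at most $d$, distinct gadgets are disjoint.
\end{lem}
\begin{proof}
Suppose an inner vertex of one gadget is a port of another. It has at least two neighbors that are inner in the second gadget, and only one neighbor that is not inner in the first. So some vertex is inner in both. The closed neighborhood of an inner vertex contains just one $d$-clique, because $p\le d-2$. Hence two gadgets with a common inner vertex coincide.

Two distinct gadgets can therefore share only ports. If they share exactly one, it has degree at least $2q+2>d$. If they share both, the two degrees sum to at least $2d+2$.
\end{proof}

\begin{lem}\label{Jcost}
The graph $J$ has a cost.
\end{lem}
\begin{proof}
Let $F$ be a $J$-graph, and call its vertices inner or ports according to their types. Two vertices are \emph{twins} if they are adjacent and have $d-1$ common neighbors. Twins have the same closed neighborhood. In particular, two twins of one vertex are adjacent, and so have different types.

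An \emph{$X$-block} is a set of mutual twins with one vertex of each type in $X$, and $Y$-blocks are defined likewise. Distinct blocks are disjoint. Let $b_1$ count the inner vertices that lie in no block. Summing over pairs $\{a,a'\}$ contained in $X$ or in $Y$, put
\[Q_1=\sum_{\{a,a'\}}\Big(n_a+n_{a'}-2e_{aa'}+2\big((d-1)e_{aa'}-\textstyle\sum_ct_{aa'c}\big)\Big).\]
The quantity $(d-1)e_{aa'}-\sum_ct_{aa'c}$ is at least the number of edges of type $aa'$ whose ends are not twins. The other edges of that type form a matching. So each summand is at least the number of vertices of type $a$ or $a'$ that have no twin of the other type. Hence $Q_1\ge b_1$.

Adjacent blocks are completely joined. An $X$-block has $q+1<2q$ outside neighbors and a $Y$-block has $p+1<2p$, so adjacency between $X$-blocks and $Y$-blocks is a matching. Fix $a\in X$ and $a'\in Y$, and put $Q_2=n_a+n_{a'}-2e_{aa'}$. Each matched pair contains one edge of type $aa'$, and there are at most $db_1$ other such edges. So the number of unmatched blocks is at most $Q_2+2db_1$.

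Each block of a matched pair has exactly one neighbor outside the pair. Call the pair a \emph{core} if these two neighbors have types $x$ and $y$. The extra neighbor of an $X$-block cannot have its type in $X$, and if its type is in $Y$ then it lies in no block. The same holds with $X$ and $Y$ exchanged. Thus at most $db_1$ matched pairs are not cores. If $b$ counts the inner vertices that lie in no core, we obtain
\[b\le b_1+d(Q_2+2db_1)+d^2b_1\le Q,\qquad\text{where }Q=dQ_2+(3d^2+1)Q_1.\]
Conversely, $Q=0$ when $b=0$. Now let $\nu=n_x+n_y$ and define
\[m=4(d+1)\nu-2e_{xy}-n_a+8(d+1)Q.\]
Triangle counts occur in $-m$ only with positive coefficients, so $-m$ is realizable by Lemma \ref{closure}. Also $m(J)=8d+5$.

Let $k$ be the number of cores. Each core sends $d$ edges to ports, so $k\le\nu$. Using also $2e_{xy}\le d\nu$ and $n_a\le k+b$, we find
\[m\ge3(d+1)\nu+(8d+7)b\ge\nu+dk+b=v(F).\]
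In particular $m>m(J)$ if $b\ge1$ or $\nu\ge3$. A single port has $m=4d+4>m(J)/2$. Any other connected $F$ has $b=0$ and one port of each type, so $m=8d+8-2e_{xy}-k$. The degrees of its two ports sum to $dk+2e_{xy}\le2d$. Hence $2e_{xy}+k\le2$ unless $e_{xy}=k=1$, in which case $F$ is $J$.
\end{proof}

We assemble gadgets according to the following plan.

\begin{defn}
A \emph{frame} is a bipartite multigraph without isolated vertices, whose left degrees are at most $q$ and whose right degrees are at most $p$. A vertex is \emph{full} if its degree equals this bound, and a frame is full if all its vertices are. A nonempty finite frame is a \emph{pattern} if any two edges are linked by a sequence of edges in which consecutive ones share a full vertex.

Given a frame $B$, form $\widehat B$ by taking a copy of $J$ for each edge, with $x$ at the left end and $y$ at the right end, and joining the ports at each vertex of $B$ into a clique.
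\end{defn}

The graph $\widehat B$ is simple and has maximum degree $d$. It is $d$-regular when $B$ is full.

\begin{lem}\label{Bcost}
If $B$ is a pattern, then $T=\widehat B$ has a strict cost.
\end{lem}
\begin{proof}
Let $F$ be a $T$-graph, and let $k$ be the total number of typed copies in $F$ of the gadgets of $T$. This is realizable by Lemmas \ref{closure}, \ref{cone} and \ref{Jcost}. By Lemma \ref{disjoint}, $b=v(F)-(d+2)k$ counts the vertices in no such copy.

Let $\Pi$ be the clique of ports at a full vertex of $B$. For a vertex $v$ with type in $\Pi$, let $\sigma(v)$ be the number of edges and triangles at $v$ that have all their types in $\Pi$. Always $\sigma(v)\le d^2$. If $v$ lies in a typed gadget, it has at most $|\Pi|-1$ neighbors outside that gadget. Then $\sigma(v)\le\binom{|\Pi|}2$, with equality exactly when $v$ and these neighbors form a clique with one vertex of each type in $\Pi$. Summing over all such $\Pi$ and $v$, put
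\[Q=(d^2+1)b+\sum_{\Pi}\sum_v\Big(\binom{|\Pi|}2-\sigma(v)\Big).\]
Then $Q\ge b\ge0$, $Q(T)=0$, and $-Q$ is realizable. If $Q=0$, then $F$ is partitioned into typed gadgets, and the vertices with types in $\Pi$ are partitioned into typed copies of $\Pi$. Since $B$ is a pattern, all types then occur the same number $j$ of times.

Put $m_0=(d+1)v(T)-e(T)$ and $m=(d+1)v(F)-e(F)+m_0Q$. Then $-m$ is realizable, $m(T)=m_0$, and
\[m\ge(d/2+1)v(F)+m_0Q.\]
This exceeds $m_0$ if $Q\ge1$, and also if $Q=0$ and $j\ge2$. If $Q=0$ and $j=1$, then $F$ is a spanning subgraph of $T$, so $m>m_0$ unless $F=T$.
\end{proof}

Let $L$ be the full frame $K_{p,q}$ with one edge deleted, and call the ends of that edge the \emph{terminals}. A \emph{chain} is formed from copies of $L$ by joining the left terminal of each to the right terminal of the next. Closing a chain into a ring gives a connected full frame, and these can be arbitrarily large.

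\begin{proof}[Proof of Theorem \ref{many}]
Let $B$ be any finite connected full frame, and let $T=\widehat B$. Apply Theorem \ref{expansion} to $T$, with coefficient $1$, $A=1$ and $\varepsilon=1/(3v(T))$. Since $T$ is $d$-regular, $\ind(T,G)=0$ for every connected $d$-regular $G$ not isomorphic to $T$. For such $G$,
\[\frac{\log\hom(G,H)}{v(G)}\le\kappa+\rho\varepsilon<\kappa+\rho\Big(\frac1{v(T)}-\varepsilon\Big)\le\frac{\log\hom(T,H)}{v(T)}.\]
Multiplicativity over components completes the proof.
\end{proof}

\section{Targets with no maximizer}\label{missing}
When $d=4$ the connected finite full frames are just the even cycles. When $d\ge5$ we have $p\ge3$, so frames can branch and can encode a tiling. We will use a tiling whose local rules no finite structure obeys everywhere. Because \eqref{main} has an error term, we also need to know that a structure with few violations has nearly the local statistics of the tiling.

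A \emph{diagram} is a set with three partial injections $s,c_0,c_1$, regarded as a graph with labelled arcs. The binary tiling gives the diagram $\Gamma$ on the pairs $(h,i)$ of integers with $h\ge0$, where
\[s(h,i)=(h,i+1),\qquad c_j(h+1,i)=(h,2i+j).\]
We call $h$ the \emph{level}, and call $c_0u$ and $c_1u$ the \emph{children} of $u$. A point without children is a \emph{leaf}.

A point of a diagram is \emph{sound} if its rooted ball of radius $3$ is isomorphic to one in $\Gamma$, and is a \emph{defect} otherwise. A sound point $u$ has the following properties.
\begin{itemize}
\item[(i)] Both $s^{\pm1}u$ are defined, and $u=c_jw$ for exactly one pair $(j,w)$. We call $j$ the \emph{bit} of $u$, and $w=\pi u$ its \emph{parent}. The point $su$ has the opposite bit, and its parent is $w$ if $j=0$ and $sw$ if $j=1$.
\item[(ii)] Either $u$ and $s^{\pm1}u$ are all leaves, or all three have two children. In the second case $sc_0u=c_1u$ and $sc_1u=c_0su$.
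\end{itemize}

\begin{lem}\label{tiling}
Every nonempty finite diagram has a defect. Moreover, there is a constant $A_0$ with the following property. For each $r\ge1$ and each $r$-local function $g$ on diagrams, there is a number $\bar g$ with $|\bar g|\le\|g\|$ such that every diagram with $n$ points and $b$ defects satisfies
\[\Big|\sum_ug(u)-\bar gn\Big|\le A_0^r\|g\|b.\]
\end{lem}
\begin{proof}
Let $Z$ be a cycle of $\pi$ consisting of sound points. Let $Z^*$ be the set of points from which $\pi$ leads to $Z$ through sound points only. We claim that some child of a point of $Z^*$ is a defect.

Otherwise $Z^*$ is closed under taking children. Fix $z\in Z$. By induction using (ii), the $j$-th generation of descendants of $z$ consists of $2^j$ points that are consecutive under $s$. Indeed, each generation meets $Z$, and so contains no leaf. These $2^j$ points are distinct, since their bits and those of their ancestors recover the path from $z$. This is impossible for large $j$, and the claim follows.

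The sets $Z^*$ are disjoint and each defect is a child of at most two points, so there are at most $2b$ cycles $Z$. If $b=0$, then $\pi$ is defined everywhere and must have a cycle. This proves the first assertion.

Mark one point on each cycle $Z$. Call $u$ \emph{safe} if no defect or marked point lies within distance $20r+20$. All but $e^{O(r)}b$ points are safe. Fix a safe $u$ and put $t=2r+2$. Let $h\le r+1$ be maximal such that $c_0^hu$ is defined. Let $0\le i<2^t$ have as its binary digits, from the least significant, the bits of $u,\pi u,\dots,\pi^{t-1}u$. We show that the $r$-ball at $u$ is isomorphic to the $r$-ball at $(h,i)$ in $\Gamma$.

Within $r+1$ steps from $(h,i)$, the position $2^{h'-h}i'$ of a point $(h',i')$ changes by at most $(r+1)2^r\le2^{t-1}$. So the $(r+1)$-ball at $(h,i)$ lies in the set $\Delta$ of descendants of two consecutive points of level $h+t$, one of which is $(h+t,0)$. Send these two points to the corresponding consecutive points $w,sw$, one of which is $\pi^tu$. Extend this to a map $\iota$ on $\Delta$ that commutes with $c_0$ and $c_1$.

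By (ii), each generation is sent to consecutive points, which are all leaves or all non-leaves. Each generation also contains a point that is sent to some $\pi^ju$ or $c_0^ju$. Hence $\iota$ is defined on all of $\Delta$, commutes with $s$, and sends level $0$ to leaves if $h\le r$. By (i), every arc at the image of a point of the $r$-ball is the image of an arc. It remains to show that $\iota$ is injective.

Suppose two distinct points have the same image, and that their levels differ by $k\le3r+3$. If $k=0$, comparing bits shows that $w=sw$, contrary to (i). If $k\ge1$, taking ancestors gives $\pi^kv=v'$ for some $v,v'\in\{w,sw\}$. We must have $\pi^{k+1}v=\pi^{k+1}v'$. If not, (i) would force the bits of $v,\pi v,\dots,\pi^kv$ all to be opposite to the bit of $v'$, although $\pi^kv=v'$. Thus $\pi^{k+1}v=\pi^{2k+1}v$, and a whole cycle of $\pi$ lies within distance $8r+10$ of $u$. This contradicts the safety of $u$.

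Finally we count the points with a given pair $(h,i)$. Let $N_j$ be the number of points at which $c_0^j$ is defined. Fix a binary word $a_1\dots a_l$. Apart from $e^{O(j+l)}b$ exceptions near defects, the map $c_{a_1}\cdots c_{a_l}$ is a bijection from the points counted by $N_{j+l}$ to those points counted by $N_j$ whose first $l$ bits are $a_1,\dots,a_l$. Taking $j=0$ and summing over words gives $|N_l-2^{-l}n|\le e^{O(l)}b$.

It follows that the number of points with the pair $(h,i)$ is within $e^{O(r)}b$ of $2^{-t-h-1}n$ if $h\le r$, and of $2^{-t-h}n$ if $h=r+1$. These proportions sum to $1$. Let $\bar g$ be the corresponding average of $g$ over the points $(h,i)$ of $\Gamma$.
\end{proof}

Although defects cannot be avoided, they can be rare. Let $\Gamma_k$ consist of the levels $0,\dots,k$ of $\Gamma$, with $i$ taken modulo $2^{k-h}$ on level $h$. It has $2^{k+1}-1$ points. For any fixed radius, all but a bounded number of them have a ball of that radius isomorphic to one in $\Gamma$.

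We next encode diagrams as $d$-regular graphs, for a fixed $d\ge5$. Let $C$ be a ring of six copies of $L$, and choose an edge on a $4$-cycle in each copy. Name these edges $e_\sigma^\pm$, for $\sigma\in\{s,c_0,c_1\}$. They form a matching whose deletion leaves $C$ connected. Number all the edges of $C$ by distinct positive integers.

Given a diagram $U$, take a copy $C_u$ of $C$ for each point $u$. Whenever $\sigma u=w$, exchange the right ends of $e_\sigma^+$ in $C_u$ and $e_\sigma^-$ in $C_w$. Then replace each edge numbered $j$ by a chain of $j$ copies of $L$, joining the two free terminals to the old ends of the edge.

When $q=2$ (so $d=5$), we put one extra piece at the left end of every chain. It is a path $l_0r_0l_1r_1l_2$ with its last edge doubled, and its terminals are the left vertex $l_0$ and the right vertex $r_0$.

The result is a full frame $B(U)$, and we put $G(U)=\widehat{B(U)}$. The \emph{cell} of $u$ consists of the gadgets on the chains whose left end lies in $C_u$. The cells partition $G(U)$, and they all have the same size.

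The diagram can be read off locally from the unlabelled graph $G(U)$, in three steps.
\begin{enumerate}
\item The gadgets are determined by Lemma \ref{disjoint}. The edges between different gadgets form the port cliques. This recovers the multigraph $B(U)$.
\item Every $4$-cycle of $B(U)$ lies in a copy of $L$. If $q\ge3$, the copies of $L$ are the components of the union of the $4$-cycles, and the remaining vertices are the old ones. If $q=2$, the double edges locate the extra pieces. The old left vertices are then those adjacent to two vertices $r_0$, and the old right vertices are the right vertices in no extra piece and on no $4$-cycle. In both cases we recover the chains, and hence the edge numbers.
\item Deleting the edges with the six special numbers separates the copies $C_u$. The remaining numbers identify each vertex within its copy. The ends of the special edges then give the arcs of $U$.
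\end{enumerate}

Now let $G$ be any $d$-regular graph. Call two of its gadgets adjacent if an edge joins them. The \emph{$R$-neighborhood} of a gadget is the subgraph induced by all gadgets within $R$ steps of it. A gadget is \emph{good} if its $R$-neighborhood is isomorphic to that of a gadget of $G(\Gamma)$, with the central gadgets corresponding. Let $b(G)$ count the vertices of $G$ in no good gadget.

We fix $R\ge1$ so large that the three steps above, started at a good gadget, find its cell and the ball of radius $3$ about that cell in the diagram.

\begin{lem}\label{statistics}
Every nonempty finite $d$-regular graph $G$ has $b(G)\ge1$. Moreover, there is a constant $A=A(d)\ge1$ with the following property. For each $r\ge1$ and each $r$-local function $\varphi$, there is a number $\bar\varphi$ with $|\bar\varphi|\le\|\varphi\|$ such that every finite $d$-regular $G$ satisfies
\[\Big|\sum_v\varphi(G,v)-\bar\varphi\,v(G)\Big|\le A^r\|\varphi\|\,b(G).\]
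\end{lem}
\begin{proof}
Put $b=b(G)$, and carry out the three steps at every good gadget. They involve no choices, so the results agree where they overlap. Let $U$ be the diagram formed by the cells that consist entirely of good gadgets, with the arcs found between them.

A point of $U$ is sound unless its cell is within bounded distance of one of the $b$ exceptional vertices. So $U$ has $O(b)$ defects. Away from the exceptional vertices, $G$ and $G(U)$ consist of the same chains meeting at the same old vertices, and the ports at each old vertex form a clique in both graphs. Hence $G$ and $G(U)$ become isomorphic after deleting $O(b)$ vertices from each. If $b=0$, then $U$ is nonempty and has no defect, contrary to Lemma \ref{tiling}.

The deletions affect the $r$-balls of only $e^{O(r)}b$ vertices. So replacing $G$ by $G(U)$ changes the sum by at most $e^{O(r)}\|\varphi\|b$, and the number of vertices by $O(b)$. The average of $\varphi$ over the cell of $u$ in $G(U)$ is an $O(r)$-local function of $u$. Lemma \ref{tiling} applied to this function gives the result.
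\end{proof}

We can now prove the last of our main results.

\begin{thm*}[Restatement of Theorem \ref{none}]
Let $d\ge5$. There is a connected graph $H$ such that the supremum of $\hom(G,H)^{1/v(G)}$ over $d$-regular $G$ is not attained.
\end{thm*}
\begin{proof}
Up to isomorphism, only finitely many graphs $T_1,\dots,T_l$ occur as $R$-neighborhoods in $G(\Gamma)$. Each is $\widehat B$ for a pattern $B$, so each has a strict cost by Lemma \ref{Bcost}.

In such a neighborhood, every vertex of a gadget fewer than $R$ steps from the center already has degree $d$. By Lemma \ref{disjoint}, an induced copy of it in a $d$-regular graph $G$ is therefore exactly the $R$-neighborhood of its central gadget. Let $k_i\ge1$ be the number of gadgets of $T_i$ that can serve as its center. The number of good gadgets of $G$ is then $\sum k_i\ind(T_i,G)$, and so
\[\sum_i(d+2)k_i\ind(T_i,G)=v(G)-b(G).\]

Apply Theorem \ref{expansion} with $c_i=(d+2)k_i$, with $A$ from Lemma \ref{statistics}, and with $\varepsilon=1/2$. That lemma gives
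\[\Big|\sum_r\sum_v\varphi_r(G,v)-v(G)\sum_r\bar\varphi_r\Big|\le\frac{b(G)}2.\]
Put $\mu=\kappa+\rho(1+\sum_r\bar\varphi_r)$. By \eqref{main}, every $d$-regular $G$ satisfies
\[\mu-\frac{3\rho}2\cdot\frac{b(G)}{v(G)}\ \le\ \frac{\log\hom(G,H)}{v(G)}\ \le\ \mu-\frac\rho2\cdot\frac{b(G)}{v(G)}.\]
Since $b(G)\ge1$, every $G$ has $\hom(G,H)^{1/v(G)}<e^\mu$. On the other hand, $b(G(\Gamma_k))$ is bounded while $v(G(\Gamma_k))\to\infty$. So the supremum equals $e^\mu$, and no graph attains it.
\end{proof}

The two thresholds have different sources. The blocks in Lemma \ref{Jcost} need $q\ge2$, which requires $d\ge4$. The encoding of diagrams needs $p\ge3$, which requires $d\ge5$. Our construction therefore says nothing about Conjecture \ref{finite} for cubic graphs, or about Question \ref{attain} in degrees $3$ and $4$.

\begin{thebibliography}{9}
\bibitem{Bor} K. B\"or\"oczky, G\"ombkit\"olt\'esek \'alland\'o g\"orb\"ulet\H{u} terekben I, \emph{Mat. Lapok} 25 (1974), 265--306.
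\bibitem{Csoka} E. Cs\'oka, An undecidability result on limits of sparse graphs, arXiv:1108.4995.
\bibitem{Galvin} D. Galvin, Maximizing $H$-colorings of a regular graph, \emph{J. Graph Theory} 73 (2013), 66--84.
\bibitem{GT} D. Galvin and P. Tetali, On weighted graph homomorphisms, \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 63 (2004), 97--104.
\bibitem{KP} R. Koteck\'y and D. Preiss, Cluster expansion for abstract polymer models, \emph{Comm. Math. Phys.} 103 (1986), 491--498.
\bibitem{Mie} J. Mi\k{e}kisz, Stable quasicrystalline ground states, \emph{J. Stat. Phys.} 88 (1997), 691--711.
\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, A reverse Sidorenko inequality, \emph{Invent. Math.} 221 (2020), 665--711.
\bibitem{Sernau} L. Sernau, Graph operations and upper bounds on graph homomorphism counts, \emph{J. Graph Theory} 87 (2018), 149--163.
\bibitem{Zhao} Y. Zhao, Extremal regular graphs: independent sets and graph homomorphisms, \emph{Amer. Math. Monthly} 124 (2017), 827--843; arXiv:1610.09210.
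\end{thebibliography}
\end{document}
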